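\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stochastic multi-solitons without modulation]{Multi solitary waves to stochastic nonlinear Schr\"odinger equations without modulation}
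\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of R\"ockner, Su and Zhang on multi-solitons for focusing stochastic nonlinear Schr\"odinger equations, for all dimensions and all $L^2$-subcritical and critical powers. The solitary waves are never modulated. Along the generalized null space of the linearized operator, the remainder solves a nilpotent linear system with superlinear forcing. Its other components are controlled by one Lyapunov type functional. Freezing the noise on a time grid reduces the variation of this functional to the classical conservation laws. The argument covers both exponentially and polynomially decaying noise, and it slightly improves the rate of convergence.
\end{abstract}

\maketitle

\section{Introduction and formulation of main results}

\subsection{Introduction}
We study the focusing stochastic nonlinear Schr\"odinger equation
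\begin{equation}\label{SNLS}
dX=i\Delta X\,dt+i|X|^{p-1}X\,dt-\mu X\,dt+\sum_{l=1}^N i\phi_l(x)g_l(t)X\,dB_l(t)
\end{equation}
on $\R^d$, where $d\ge1$ and $1<p\le 1+\frac4d$. The process $B=(B_l)$ is a standard Brownian motion in $\R^N$ on a normal stochastic basis, $\phi_l\in C_b^\infty(\R^d;\R)$, the $g_l$ are real adapted processes, and $\mu=\frac12\sum_l\phi_l^2g_l^2$. Such noise models thermal fluctuations in molecular aggregates \cite{BCIRG95}. For the Cauchy problem see \cite{BD03,BRZ16}.

Without noise, \eqref{SNLS} becomes
\begin{equation}\label{NLS}
i\pa_tX+\Delta X+|X|^{p-1}X=0 .
\end{equation}
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$. It is smooth, and $Q,\na Q,\na^2Q$ decay exponentially \cite[Chapter 8]{C03}. Given $w_k>0$, $\theta_k\in\R$ and $x_k,v_k\in\R^d$, $1\le k\le K$, put $Q_k=w_k^{-2/(p-1)}Q(\cdot/w_k)$ and
\begin{equation}\label{tau}
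(\tau_k(t)\eta)(x)=\eta(x-v_kt-x_k)\,e^{i(\frac12v_k\cdot x-\frac14|v_k|^2t+w_k^{-2}t+\theta_k)} .
\end{equation}
Each solitary wave $R_k(t)=\tau_k(t)Q_k$ solves \eqref{NLS}. A multi-soliton is a solution which approaches $R=\sum_kR_k$ as $t\to\infty$.

Multi-solitons of \eqref{NLS} were obtained by Merle \cite{M90} for the critical power, by Martel and Merle \cite{MM06} for subcritical powers, and by C\^ote, Martel and Merle \cite{CMM11} for supercritical ones. The last two papers combine modulation with the functional of Martel, Merle and Tsai \cite{MMT06}. Modulation is known to be unnecessary when the relative speeds are large \cite{CL11,LLT15}.

In the stochastic case, R\"ockner, Su and Zhang \cite{RSZ23} constructed multi-solitons of \eqref{SNLS} with arbitrary distinct nonzero velocities. Together with Sun \cite{RSSZ25}, they later treated supercritical powers. Both proofs decompose the solution by the implicit function theorem, estimate the modulation equations, and expand a Lyapunov functional around a sum of modulated solitons.

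The purpose of this paper is to prove the main theorem of \cite{RSZ23} without these steps. We keep the rescaling transform of \cite{BRZ16,HRZ19}, the backward construction of \cite{M90,MM06} and the functional of \cite{MMT06}. The simplification has three sources.

First, the remainder is compared with the \emph{fixed} sum $R$. If it has size $\rho$, then its components along Weinstein's generalized null space \cite{W85}, the \emph{secular modes}, are forced only by terms of size $\rho^{\min\{p,2\}}$. Integrating them costs a factor $t^4$, which is harmless when $\rho$ decays fast. Paying such a polynomial loss instead of modulating is an idea of Bourgain and Wang \cite{BW97}; see also \cite[Section 2]{BCD11}. There it is applied to a single critical bubble in dimensions one and two, by a fixed point argument. Linear corrections along null directions also appear in \cite{Co14,CF21}. Here the secular modes are coupled with an $H^1$ energy estimate, which works for every $K$, $d$ and $p$.

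Second, we localize the solution itself with a quadratic partition of unity. By the IMS localization formula, the functional is then essentially a sum of one-soliton actions. The nonlinearity is never expanded around a sum of solitons.

Third, we freeze the noise on a time grid, as in the splitting schemes of numerical analysis (see, e.g., \cite{L13}). The approximating solutions are then pieces of solutions of \eqref{NLS}, and the noise merely changes the weights in the local conservation laws.

\medskip
\noindent{\bf Notations.}
We write $\la u,v\ra=\int u\bar v\,dx$, also for the $H^{-1}$--$H^1$ pairing, and $(u,v)=\re\la u,v\ra$. We set $q=\min\{p,2\}>1$ and
\[
f(u)=|u|^{p-1}u,\qquad J(u)=\im(\bar u\na u),\qquad E(u)=\tfrac12\|\na u\|_{L^2}^2-\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1}.
\]
For $D\subset\R^d$, let $\|u\|_D=\|u\|_{L^2(D)}+\|\na u\|_{L^2(D)}+\|u\|_{L^{p+1}(D)}$, so that $\|u\|_D\le C\|u\|_{H^1}$. Increments of paths are written $Y_{st}=Y(t)-Y(s)$.

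\subsection{Formulation of main results}
Fix $\alpha\in(\frac13,\frac12)$ and let $\BB_{jl,st}=\int_s^tB_{j,sr}\,dB_l(r)$, in the It\^o sense. A path $Y=(Y_l)$ is \emph{controlled by $B$} with derivative $Y'=(Y'_{lj})$ if both are locally $\alpha$-H\"older and $Y_{l,st}=\sum_jY'_{lj}(s)B_{j,st}+O(|t-s|^{2\alpha})$ locally uniformly. The rough integral is the limit of Riemann sums built from the first two terms on the right-hand side of
\begin{equation}\label{rough}
\int_s^tY_l\,dB_l=Y_l(s)B_{l,st}+\sum_jY'_{lj}(s)\BB_{jl,st}+O(|t-s|^{3\alpha}).
\end{equation}
It satisfies \eqref{rough} locally uniformly, and it agrees a.s.\ with the It\^o integral when $Y,Y'$ are adapted \cite[Theorem 4.10 and Proposition 5.1]{FH14}.

The hypotheses are those of \cite{RSZ23}.

\smallskip
\noindent{\bf (A0)} $|x|^2|\pa^\nu\phi_l(x)|\to0$ as $|x|\to\infty$, for all $l$ and all $\nu\ne0$.

\smallskip
\noindent{\bf (A1)} The adapted process $g=(g_l)$ is controlled by $B$ and lies in $L^2(\R^+)$ a.s. Moreover, one of the following cases holds for all $l$.

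{\it Case (I):} $\sum_{|\nu|\le4}|\pa^\nu\phi_l(x)|\le Ce^{-c_l|x|}$ for some $c_l>0$.

{\it Case (II):} $\sum_{|\nu|\le4}|\pa^\nu\phi_l(x)|\le C|x|^{-\upsilon_*}$, and a.s.\ there is $c^*>0$ such that
\begin{equation}\label{gdecay}
\sigma_l(t)\log\frac1{\sigma_l(t)}\le\frac{c^*}{t^2}\quad\text{for large }t,\qquad\text{where }\sigma_l(t)=\int_t^\infty g_l^2\,ds .
\end{equation}

The derivative $g'$ is then adapted too, since $\int_0^tg'_{lj}\,ds$ is the joint quadratic variation of $g_l$ and $B_j$ along dyadic partitions. We put $\phi(s)=e^{-s}$ in Case (I) and $\phi(s)=s^{-\upsilon_*}$ in Case (II), and
\begin{equation}\label{Psi}
h_l(t)=-\int_t^\infty g_l\,dB_l,\qquad\Psi(t,x)=\sum_lh_l(t)\phi_l(x),\qquad W_*=i\Psi .
\end{equation}

\begin{definition}\label{def}
For a given $\omega$, a function $X:I\to H^1$ solves \eqref{SNLS} on the interval $I$ if the following holds for every $\varphi\in C_c^\infty$. The function $\la X,\varphi\ra$ is continuous, the path $Y_l=\la i\phi_lg_lX,\varphi\ra$ is controlled by $B$ with derivative $Y'_{lj}=\la(i\phi_lg'_{lj}-\phi_j\phi_lg_jg_l)X,\varphi\ra$, and
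\begin{equation}\label{weak}
\la X_{st},\varphi\ra=\int_s^t\la i\Delta X+if(X)-\mu X,\varphi\ra\,dr+\sum_l\int_s^tY_l\,dB_l,\qquad s<t\text{ in }I .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $d\ge1$ and $1<p\le1+\frac4d$, and let $v_1,\dots,v_K$ be nonzero and pairwise distinct. There is $\upsilon_0$, depending only on $d$, $p$ and the parameters of the $R_k$, with the following property. Assume {\rm(A0)} and {\rm(A1)}, with $\upsilon_*\ge\upsilon_0$ in Case {\rm(II)}. Then for $\PP$-a.e.\ $\omega$ there are $T_0\ge1$ and a solution $X\in C([T_0,\infty);H^1)$ of \eqref{SNLS} such that
\begin{equation}\label{rate}
\Big\|e^{-W_*(t)}X(t)-\sum_{k=1}^KR_k(t)\Big\|_{H^1}\le\phi^{\frac12}(\delta t)\le C\int_t^\infty s\,\phi^{\frac12}(\delta s)\,ds,\qquad t\ge T_0,
\end{equation}
with deterministic constants $C,\delta>0$. If $p<1+\frac4d$, then $X$ extends to a solution in $C([0,\infty);H^1)$.
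\end{theorem}

\begin{remark}
With the last expression in \eqref{rate} as the bound, this is \cite[Theorem 1.3]{RSZ23}. The middle bound is smaller by a factor of order $t$ in Case (I) and $t^2$ in Case (II). Also, $\upsilon_0$ does not depend on $c^*$. As in \cite{RSZ23}, the solution is constructed path by path and is not claimed to be adapted.
\end{remark}

Following \cite{HRZ19,RSZ23}, we set $u=e^{-i\Psi}X$. This leads to
\begin{equation}\label{RNLS}
i\pa_tu+(\Delta+P)u+f(u)=0,\qquad P=2i\na\Psi\cdot\na+i\Delta\Psi-|\na\Psi|^2,
\end{equation}
understood in $H^{-1}$. Note that $\Delta+P=e^{-i\Psi}\Delta e^{i\Psi}$. Theorem \ref{main} is deduced from the next two results, the second of which is deterministic.

\begin{theorem}\label{transfer}
Assume {\rm(A1)}. For $\PP$-a.e.\ $\omega$, whenever $u\in C(I;H^1)$ solves \eqref{RNLS} on an interval $I$, the function $X=e^{i\Psi}u$ solves \eqref{SNLS} on $I$.
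\end{theorem}

\begin{theorem}\label{det}
Let $d,p,R_k,\phi_l$ be as in Theorem \ref{main}. Let $\Psi=\sum_lh_l\phi_l$, where $h:[0,\infty)\to\R^N$ is any continuous path such that, as $t\to\infty$,
\begin{equation}\label{hdecay}
h(t)\to0\ \text{ in Case {\rm(I)}},\qquad t\,h(t)\to0\ \text{ in Case {\rm(II)}}.
\end{equation}
Then there are $T_0\ge1$ and a solution $u\in C([T_0,\infty);H^1)$ of \eqref{RNLS} with
\[
\|u(t)-R(t)\|_{H^1}\le\phi^{\frac12}(\delta t),\qquad t\ge T_0,
\]
where $\delta>0$ is independent of $h$. It is the only solution in this space with initial value $u(T_0)$. If $p<1+\frac4d$, it extends to a solution in $C([0,\infty);H^1)$.
\end{theorem}

No result of \cite{RSZ23} is used. Besides textbook probability and \eqref{rough}, the construction needs the $H^1$ theory of \eqref{NLS} and Weinstein's coercivity estimate. Strichartz estimates for $\Delta+P$ enter only at the end, to upgrade weak continuity in $H^1$ to strong continuity and to give uniqueness for the Cauchy problem.

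Section \ref{S2} proves Theorem \ref{transfer} and introduces the approximating solutions. Section \ref{S3} treats the secular modes, and Section \ref{S4} the Lyapunov type functional. The main results are proved in Section \ref{S5}. The continuity and uniqueness lemma is in the Appendix.

\section{Rescaled random equations}\label{S2}

\subsection{The noise and the rescaling transform}

\begin{lemma}\label{tail}
Under {\rm(A1)}, the path $h$ in \eqref{Psi} is a.s.\ well defined and continuous, and it satisfies \eqref{hdecay}.
\end{lemma}

\begin{proof}
The continuous local martingale $M(t)=\int_0^tg_l\,dB_l$ has finite total quadratic variation, so it converges a.s. Hence $h_l=M-M(\infty)$ is continuous and tends to $0$.

Consider Case (II). Since $\sigma_l\to0$, condition \eqref{gdecay} gives first $\sigma_l(t)\le c^*t^{-2}$ and then $\sigma_l(t)\le c^*/(t^2\log t)$ for large $t$. So a.s.\ $\sigma_l(2^j)\le4^{-j}j^{-1/2}$ for all large $j$. By the exponential martingale inequality \cite[Chapter IV, (3.16)]{RY99},
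\[
\PP\Big(\sup_{t\ge2^j}|M(t)-M(2^j)|>2^{-j}j^{-1/8},\ \ \sigma_l(2^j)\le4^{-j}j^{-1/2}\Big)\le2e^{-j^{1/4}/2}.
\]
By the Borel--Cantelli lemma, a.s.\ $t|h_l(t)|\le4j^{-1/8}$ on $[2^j,2^{j+1}]$ for all large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
This is a finite dimensional chain rule. Outside a null set which does not depend on $u$, formula \eqref{rough} gives
\[
h_{l,st}=g_l(s)B_{l,st}+\sum_jg'_{lj}(s)\BB_{jl,st}+O(|t-s|^{3\alpha}).
\]
Since $B_{j,st}B_{l,st}=\BB_{jl,st}+\BB_{lj,st}+\mathbf 1_{j=l}(t-s)$ by It\^o's formula, we also have
\[
h_{j,st}h_{l,st}=g_j(s)g_l(s)\big(\BB_{jl,st}+\BB_{lj,st}+\mathbf 1_{j=l}(t-s)\big)+O(|t-s|^{3\alpha}).
\]
Fix $\varphi\in C_c^\infty$ and put $\Phi(t,z)=\la e^{i\sum_lz_l\phi_l}u(t),\varphi\ra$ for $z\in\R^N$. As $u\in C^1(I;H^{-1})$, the function $\Phi$ and all its $z$-derivatives are $C^1$ in $(t,z)$. At the point $(t,h(t))$,
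\[
\Phi=\la X,\varphi\ra,\quad\pa_t\Phi=\la i\Delta X+if(X),\varphi\ra,\quad\pa_{z_l}\Phi=\la i\phi_lX,\varphi\ra,\quad\pa_{z_j}\pa_{z_l}\Phi=-\la\phi_j\phi_lX,\varphi\ra .
\]
A first order Taylor expansion shows that $Y_l=g_l\,\pa_{z_l}\Phi(t,h(t))$ is controlled by $B$, with derivative $g'_{lj}\pa_{z_l}\Phi+g_jg_l\,\pa_{z_j}\pa_{z_l}\Phi=Y'_{lj}$. Now expand $\Phi$ to first order in $t$ and second order in $z$. Since $3\alpha>1$, we get, locally uniformly,
\[
\la X_{st},\varphi\ra=\la(i\Delta X+if(X)-\mu X)(s),\varphi\ra(t-s)+\sum_l\Big(Y_l(s)B_{l,st}+\sum_jY'_{lj}(s)\BB_{jl,st}\Big)+o(t-s).
\]
Summing over a partition and letting its mesh tend to $0$ gives \eqref{weak}.
\end{proof}

\subsection{Approximating solutions}
From now on $h$ is a fixed path as in Theorem \ref{det}. For $n\in\mathbb N$, let $\Psi_n(t)=\Psi(\lceil nt\rceil/n)$, and let $P_n$ be the operator $P$ with $\Psi_n$ in place of $\Psi$. We solve, backward in time,
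\begin{equation}\label{approx}
i\pa_tu_n+(\Delta+P_n)u_n+f(u_n)=0,\qquad u_n(n)=R(n).
\end{equation}
Between consecutive points of the grid $\frac1n\mathbb Z$, the phase $\Psi_n$ is independent of $t$, and \eqref{approx} just says that $e^{i\Psi_n}u_n$ solves \eqref{NLS}. Equation \eqref{NLS} is locally well posed in $H^1$, conserves mass and energy, and obeys the blow-up alternative \cite[Theorem 4.4.1]{C03}. Gluing the pieces, we obtain a solution $u_n$ which is continuous in $H^1$, is piecewise $C^1$ in $H^{-1}$, and has constant mass. It exists down to $t=0$ unless its $H^1$ norm blows up.

\begin{lemma}\label{flux}
Let $a(t,x)\in\R$ and $b(t,x)\in\R^d$ be smooth and bounded with all their derivatives. For $u=u_n$, the function
\begin{equation}\label{G}
G(t)=E(u)+\int\Big(\frac12a|u|^2-b\cdot J(u)\Big)dx
\end{equation}
is continuous and piecewise $C^1$. Off the grid,
\[
|G'|\le C(d,p)\big(1+\|\na\Psi_n\|_{L^\infty}^2\big)\int\Theta\,\big(|\na u|^2+|u|^2+|u|^{p+1}\big)dx,
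\]
where $\Theta=|\pa_t\wt a|+|\na\wt a|+|\pa_t\wt b|+|\na\wt b|+|\na^3\wt b|$ and
\[
\wt a=a+2b\cdot\na\Psi_n+|\na\Psi_n|^2,\qquad\wt b=b+\na\Psi_n .
\]
\end{lemma}

\begin{proof}
Continuity, also across the grid, follows from that of $u$ in $H^1$. Between grid points, $X=e^{i\Psi_n}u$ solves \eqref{NLS}, and substitution in \eqref{G} gives
\[
G=E(X)+\int\Big(\frac12\wt a|X|^2-\wt b\cdot J(X)\Big)dx .
\]
The energy $E(X)$ is constant. With $J=J(X)$, the local conservation laws of \eqref{NLS} are
\[
\pa_t|X|^2=-2\dv J,\qquad\pa_tJ_j=-2\sum_l\pa_l\re(\pa_j\bar X\pa_lX)+\pa_j\Big(\tfrac12\Delta|X|^2+\tfrac{p-1}{p+1}|X|^{p+1}\Big).
\]
They yield
\begin{align*}
G'=\int\Big(&\tfrac12(\pa_t\wt a+\Delta\dv\wt b)|X|^2+(\na\wt a-\pa_t\wt b)\cdot J\\
&-2\sum_{j,l}\pa_l\wt b_j\re(\pa_j\bar X\pa_lX)+\tfrac{p-1}{p+1}\dv\wt b\,|X|^{p+1}\Big)dx .
\end{align*}
As usual, this is computed for $H^2$ data, and its time-integrated form passes to $H^1$ data by continuous dependence \cite[Theorems 4.4.1 and 5.3.1]{C03}. Finally, $|X|=|u|$ and $|\na X|\le|\na u|+|\na\Psi_n||u|$.
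\end{proof}

\section{Localization and secular modes}\label{S3}

\subsection{One soliton}
For $\eta=\eta_1+i\eta_2$ with $\eta_1,\eta_2$ real, let $L\eta=L_+\eta_1+iL_-\eta_2$, where
\[
L_+=-\Delta+1-pQ^{p-1},\qquad L_-=-\Delta+1-Q^{p-1}.
\]
The kernel of $L_+$ is spanned by the $\pa_jQ$; see \cite{K89} and \cite[Lemma 2.1]{CGNT07}. Hence there is a radial $U\in H^2$ with $L_+U=|x|^2Q$. It is bounded by elliptic regularity, so the formula $U=(1-\Delta)^{-1}(pQ^{p-1}U+|x|^2Q)$ shows that $U$ and $\na U$ decay exponentially. Put $\Lambda=\frac2{p-1}+x\cdot\na$, and let $\cN$ be the real span of
\[
Q,\quad i\Lambda Q,\quad i\pa_jQ,\quad x_jQ\quad(1\le j\le d),\qquad\text{and also of }\ |x|^2Q,\ \ iU\ \text{ if }p=1+\tfrac4d .
\]
Direct computation shows that the map $Z\mapsto L(iZ)$ acts by
\begin{gather*}
i\Lambda Q\mapsto2Q\mapsto0,\qquad x_jQ\mapsto-2i\pa_jQ\mapsto0,\\
iU\mapsto-|x|^2Q\mapsto4i\Lambda Q\quad\text{if }p=1+\tfrac4d .
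\end{gather*}
So it preserves $\cN$, and its fourth power vanishes on $\cN$.

\begin{lemma}[Weinstein {\cite[Theorem 2.5]{W85}}]\label{Wein}
Let $1<p\le1+\frac4d$. There is $c>0$ such that $(L\eta,\eta)\ge c\|\eta\|_{H^1}^2$ for every $\eta\in H^1$ satisfying $(\eta,Z)=0$ for all $Z\in\cN$.
\end{lemma}

(The description of $\ker L_+$ recalled above, on which \cite{W85} relies, is what makes this valid in all dimensions.)

The action $S_k(\eta)=E(\eta)+\frac12w_k^{-2}\|\eta\|_{L^2}^2$ is $C^2$ on $H^1$, and $S_k'(Q_k)=0$. The Hessian $L_k=S_k''(Q_k)$ is a rescaling of $L$. Let $\cN_k=\{Z(\cdot/w_k):Z\in\cN\}$ and $A_kZ=L_k(iZ)$, so that $A_k\cN_k\subset\cN_k$ and $A_k^4=0$ on $\cN_k$. Fix an orthonormal basis $\cB_k$ of $\cN_k$. Applying Lemma \ref{Wein} to the component of $\eta$ orthogonal to $\cN_k$, and using Young's inequality, we get
\[
\|\eta\|_{H^1}^2\le C(L_k\eta,\eta)+C\sum_{Z\in\cB_k}(\eta,Z)^2 .
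\]
By Taylor's formula, all sufficiently small $\eta\in H^1$ therefore satisfy
\begin{gather}
|S_k(Q_k+\eta)-S_k(Q_k)|\le C\|\eta\|_{H^1}^2,\label{upper}\\
\|\eta\|_{H^1}^2\le C\big(S_k(Q_k+\eta)-S_k(Q_k)\big)+C\sum_{Z\in\cB_k}(\eta,Z)^2.\label{coer}
\end{gather}

\subsection{Localization}
Choose $r>0$ such that the closed balls with centers $v_k$ and radius $2r$ are disjoint and do not contain $0$. For $t\ge1$, let
\[
D_k(t)=\{x:|x-v_kt|<rt\}\quad(1\le k\le K),\qquad D_0(t)=\R^d\setminus\bigcup_{k\ge1}D_k(t).
\]
For $k\ge2$, take a smooth $\vartheta_k:\R^d\to[0,\frac\pi2]$ which is supported in $\{|y-v_k|<2r\}$ and equals $\frac\pi2$ on $\{|y-v_k|\le r\}$. Put
\[
\chi_1(t,x)=\cos\Big(\sum_{k\ge2}\vartheta_k(x/t)\Big),\qquad\chi_k(t,x)=\sin\vartheta_k(x/t)\quad(k\ge2).
\]
Then $\sum_k\chi_k^2=1$ and $\chi_k=1$ on $D_k$, hence $\chi_k=0$ on $D_j$ for $j\ne k$, $j\ge1$. All space-time derivatives of $\chi_k$ of positive order are $O(1/t)$ and vanish outside $D_0$.

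By exponential decay, there is $\gamma>0$ such that $\|\tau_k(t)Z\|_{D_k(t)^c}\le Ce^{-\gamma t}$ for all unit vectors $Z\in\cN_k$. By (A1), there are $M,\kappa>0$ such that $\sum_l|\pa^\nu\phi_l(x)|\le M\min\{1,\phi(\kappa|x|)\}$ for $|\nu|\le4$. Define
\[
\delta=\min\{\gamma,\kappa r\},\qquad\rho(t)=\phi^{\frac12}(\delta t),\qquad\lambda(t)=M\sup_{s\ge t}|h(s)| .
\]
By \eqref{hdecay}, $\lambda(t)\to0$, and $t\lambda(t)\to0$ in Case (II). Since $|x|\ge rt$ on $D_k(t)$ for $k\ge1$, we have for $|\nu|\le4$
\begin{equation}\label{noise}
|\pa^\nu\Psi_n|\le\lambda\ \text{ on }\R^d,\qquad|\pa^\nu\Psi_n|\le\lambda\rho^2\ \text{ on }D_1\cup\dots\cup D_K .
\end{equation}

{\it Convention.} Up to the end of Subsection \ref{S51}, the constants $C$ depend only on $d$, $p$ and the parameters of the $R_k$. In particular they do not depend on $\upsilon_*$. The large time $T_0\ge1$ may depend on all the data, but not on $n$. In Case (II) we assume $\upsilon_*\ge10/(q-1)$. In both cases we can then arrange that, on $[T_0,\infty)$,
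\begin{equation}\label{T0}
\lambda\le1,\qquad\rho\le1,\qquad e^{-\gamma t}\le\rho^2,\qquad t^5\rho^{q-1}\text{ is nonincreasing}.
\end{equation}
Consequently
\begin{equation}\label{tails}
\|\tau_kZ\|_{D_k^c}\le C\rho^2\|Z\|_{L^2}\quad(Z\in\cN_k),\qquad\text{and in particular}\quad\|R_k\|_{D_k^c}\le C\rho^2 .
\end{equation}

Write $u=u_n$, and define the remainder and its localized versions by
\[
\ve=u-R,\qquad\eta_k=\tau_k^{-1}(\chi_ku)-Q_k .
\]
We work under the bootstrap hypothesis
\begin{equation}\label{H}
T_0\le t\le n,\qquad u\text{ exists on }[t,n],\qquad\|\ve(s)\|_{H^1}\le\rho(s)\ \text{ for }s\in[t,n].\tag{H}
\end{equation}
By \eqref{tails}, it implies on $[t,n]$ that
\begin{equation}\label{small}
\|u\|_{H^1}\le C,\qquad\|u\|_{D_0}\le C\rho,\qquad\|u-R_k\|_{D_k}\le C\rho .
\end{equation}
Moreover, $\tau_k\eta_k-\chi_k\ve=(\chi_k-1)R_k+\sum_{j\ne k}\chi_kR_j$ is $O(\rho^2)$ in $H^1$. The maps $\tau_k^{\pm1}$ are uniformly bounded on $H^1$, and $\ve=\sum_k\chi_k(\chi_k\ve)$. Since $\ve(n)=0$, we conclude that
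\begin{equation}\label{eta}
\|\eta_k\|_{H^1}\le C\rho,\qquad\|\eta_k(n)\|_{H^1}\le C\rho^2(n),\qquad\|\ve\|_{H^1}\le C\sum_k\|\eta_k\|_{H^1}+C\rho^2 .
\end{equation}
We take $T_0$ so large that \eqref{upper} and \eqref{coer} apply to the $\eta_k$.

\subsection{Secular modes}

\begin{proposition}[Control of secular modes]\label{secular}
Under \eqref{H}, we have
\[
|(\eta_k(t),Z)|\le Ct^4\rho^q(t)\qquad\text{for all }Z\in\cB_k,\ 1\le k\le K .
\]
\end{proposition}

\begin{proof}
Let $\xi=\tau_k^{-1}(u-R_k)$ and $\pi_Z=(\xi,Z)$ for $Z\in\cN_k$. Below, $Z$ ranges over a bounded set. By \eqref{tails},
\[
(\eta_k,Z)-\pi_Z=((\chi_k-1)u,\tau_kZ)=O(\rho^2),
\]
so it suffices to estimate $\pi_Z$. Note that $\pi_Z(n)=O(\rho^2(n))$, by this identity and \eqref{eta}.

Since $(i\pa_t+\Delta)\tau_k=\tau_k(i\pa_t+\Delta-w_k^{-2})$, equation \eqref{approx} reads
\[
i\pa_t\xi=L_k\xi-\Gamma-\tau_k^{-1}P_nu,\qquad\Gamma=f(Q_k+\xi)-f(Q_k)-f'(Q_k)\xi,
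\]
where $f'$ is the real differential of $f$. Pairing with $iZ$ gives
\[
\pi_Z'=\pi_{A_kZ}-(\Gamma,iZ)-(P_nu,i\tau_kZ).
\]
We have $|\Gamma|\le C(Q_k+|\xi|)^{p-q}|\xi|^q$, because $f'$ is $(p-1)$-H\"older if $p\le2$, and $|f''(z)|\le C|z|^{p-2}$ if $p>2$. Return to the variable $x$ and apply H\"older's inequality on $D_k$ and on its complement. With \eqref{noise}, \eqref{tails} and \eqref{small}, this gives
\begin{align*}
|(\Gamma,iZ)|&\le C\|u-R_k\|_{D_k}^q+C\|\tau_kZ\|_{D_k^c}\le C\rho^q,\\
|(P_nu,i\tau_kZ)|&\le C\|P_nu\|_{L^2(D_k)}+C\|\tau_kZ\|_{D_k^c}\le C\rho^2 .
\end{align*}
Hence $\pi_Z'=\pi_{A_kZ}+O(\rho^q)$ on $[t,n]$.

By \eqref{T0}, $s^5\rho^q(s)$ is nonincreasing, so $\int_s^\infty\sigma^{j-1}\rho^q(\sigma)\,d\sigma\le s^j\rho^q(s)$ for $1\le j\le4$. Integrating backward from $n$, we obtain by induction on $j\le4$ that
\[
A_k^jZ=0\quad\Longrightarrow\quad|\pi_Z(s)|\le Cs^j\rho^q(s)\ \text{ on }[t,n].
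\]
Since $A_k^4=0$ on $\cN_k$, the proposition follows.
\end{proof}

\section{Lyapunov type functional}\label{S4}

The remaining components of $\eta_k$ are controlled by the excess of action
\[
\Sigma=\sum_{k=1}^K\big(S_k(Q_k+\eta_k)-S_k(Q_k)\big).
\]

\begin{proposition}[Control of the action]\label{action}
Under \eqref{H}, we have
\[
\Sigma(t)\le C\int_t^\infty\Big(\frac1s+\lambda(s)\Big)\rho^2(s)\,ds+C\big(t^{-2}+\rho^{q-1}(t)\big)\rho^2(t).
\]
\end{proposition}

\begin{proof}
Let $G$ be the functional \eqref{G} with the weights
\[
a=\sum_k\Big(w_k^{-2}+\frac{|v_k|^2}4\Big)\chi_k^2,\qquad b=\frac12\sum_kv_k\chi_k^2 .
\]
This is the functional of \cite{MMT06}. From \eqref{tau}, for $z\in H^1$,
\[
S_k(\tau_k^{-1}z)=E(z)+\frac12\Big(w_k^{-2}+\frac{|v_k|^2}4\Big)\|z\|_{L^2}^2-\frac12v_k\cdot\int J(z)\,dx .
\]
Take $z=\chi_ku$ and sum over $k$. Using $J(\chi_ku)=\chi_k^2J(u)$ and the IMS formula $\sum_k|\na(\chi_ku)|^2=|\na u|^2+\sum_k|\na\chi_k|^2|u|^2$, we find
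\[
\sum_kS_k(Q_k+\eta_k)=G+\frac12\int\sum_k|\na\chi_k|^2|u|^2dx+\frac1{p+1}\int\Big(1-\sum_k\chi_k^{p+1}\Big)|u|^{p+1}dx .
\]
Both integrands vanish outside $D_0$. By \eqref{small}, the integrals are $O(s^{-2}\rho^2+\rho^{p+1})$ at each time $s\in[t,n]$. Also $|\Sigma(n)|\le C\rho^4(n)$, by \eqref{upper} and \eqref{eta}. Since $\rho\le1$ is decreasing, it follows that
\[
\Sigma(t)\le|G(t)-G(n)|+C\big(t^{-2}\rho^2(t)+\rho^{q+1}(t)\big).
\]

It remains to apply Lemma \ref{flux}. Off the grid, $\pa_t\Psi_n=0$. The derivatives of $a$ and $b$ are $O(1/s)$ and vanish outside $D_0$. So \eqref{noise} gives $\Theta\le C(s^{-1}+\lambda)$ on $D_0$, and $\Theta\le C\lambda\rho^2$ elsewhere. By \eqref{small},
\[
|G'(s)|\le C(s^{-1}+\lambda)\big(\|u\|_{D_0}^2+\|u\|_{D_0}^{p+1}\big)+C\lambda\rho^2\le C(s^{-1}+\lambda)\rho^2 .
\]
Integrating over $[t,n]$ completes the proof.
\end{proof}

\section{Proof of main results}\label{S5}

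\subsection{Uniform estimates}\label{S51}

\begin{theorem}[Uniform estimates]\label{uniform}
There is $\upsilon_0$, depending only on $d$, $p$ and the parameters of the $R_k$, such that the following holds in Case {\rm(I)}, and in Case {\rm(II)} when $\upsilon_*\ge\upsilon_0$. For some $T_0$ and all $n>T_0$, the solution $u_n$ exists on $[T_0,n]$ and satisfies $\|u_n(t)-R(t)\|_{H^1}\le\rho(t)$ there.
\end{theorem}

\begin{proof}
Assume \eqref{H}. Combining \eqref{eta} and \eqref{coer} with Propositions \ref{secular} and \ref{action}, we obtain
\[
\|\ve(t)\|_{H^1}^2\le C_*\int_t^\infty\Big(\frac1s+\lambda(s)\Big)\rho^2(s)\,ds+C\big(t^{-2}+\rho^{q-1}(t)+t^8\rho^{2q-2}(t)\big)\rho^2(t),
\]
where $C_*$ is a constant of the kind allowed by our convention. By \eqref{T0}, the last bracket tends to $0$ as $t\to\infty$.

In Case (I), the integral is at most $\delta^{-1}(t^{-1}+\lambda(t))\rho^2(t)=o(\rho^2(t))$. In Case (II), we have $s\lambda(s)\le1$ for large $s$, so the integral is at most $2\rho^2(t)/\upsilon_*$. We choose
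\[
\upsilon_0=\max\{16C_*,\,10/(q-1)\}.
\]
In both cases, if $T_0$ is large enough, then \eqref{H} implies $\|\ve(t)\|_{H^1}\le\frac12\rho(t)$.

Now \eqref{H} holds for $t=n$. By continuity and the blow-up alternative, the times $t$ for which it holds form a closed interval $[t_*,n]$. If $t_*>T_0$, the improved bound at $t_*$ would allow us to enlarge this interval. Hence $t_*=T_0$.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{det}]
Let $I=[T_0,\infty)$ if $p=1+\frac4d$, and $I=[0,\infty)$ if $p<1+\frac4d$. We claim that $u_n$ exists and is bounded in $H^1$ on $I\cap[0,n]$, uniformly in $n>T_0$.

On $[T_0,n]$ this is Theorem \ref{uniform}. Suppose that $p<1+\frac4d$. The masses of the $u_n$ are bounded and $d(p-1)/2<2$, so the Gagliardo--Nirenberg inequality gives
\[
\|u_n\|_{H^1}^2+\|u_n\|_{L^{p+1}}^{p+1}\le C\big(E(u_n)+C\big).
\]
Lemma \ref{flux} with $a=0$ and $b=0$ then yields $|\frac d{dt}E(u_n)|\le C_h(E(u_n)+C)$, with $C_h$ independent of $n$. Gronwall's inequality, applied backward from $T_0$, and the blow-up alternative prove the claim.

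By \eqref{approx}, the $u_n$ are also uniformly Lipschitz in time with values in $H^{-1}$. The Arzel\`a--Ascoli theorem for the weak topology gives a subsequence such that $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t\in I$. The limit is bounded and weakly continuous in $H^1$, and $\|u(t)-R(t)\|_{H^1}\le\rho(t)$ for $t\ge T_0$ by weak lower semicontinuity.

By Rellich's theorem, $u_n(t)\to u(t)$ in $L^{p+1}_{loc}$. The coefficients of $P_n$ converge uniformly to those of $P$. We may thus test \eqref{approx} against $\varphi\in C_c^\infty$, integrate in time and pass to the limit by dominated convergence. Hence $u$ solves \eqref{RNLS} on $I$. Strong continuity and uniqueness follow from Lemma \ref{cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tail}, Theorem \ref{det} applies to almost every path $h$. By Theorem \ref{transfer}, $X=e^{W_*}u$ solves \eqref{SNLS} on $I$, and it belongs to $C(I;H^1)$. The first inequality in \eqref{rate} is the bound on $u-R$. The second holds because $\int_t^{t+1}s\rho(s)\,ds\ge\rho(t+1)\ge c\rho(t)$ for $t\ge1$, with $c=e^{-\delta/2}$ in Case (I) and $c=2^{-\upsilon_*/2}$ in Case (II).
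\end{proof}

\section{Appendix}

\begin{lemma}\label{cont}
In the setting of Theorem \ref{det}, let $u$ be a bounded, weakly continuous $H^1$-valued solution of \eqref{RNLS} on a compact interval $I$. Then $u\in C(I;H^1)$, and $u$ is the only such solution with its initial value.
\end{lemma}

\begin{proof}
Let $m=\frac{4(p+1)}{d(p-1)}>2$. The phase $\Psi$ is continuous in time and, by (A0) and (A1), every $\pa_x^\nu\Psi$ is $O((1+|x|)^{-2})$ on $I$. Under these conditions the following Strichartz estimate holds; see \cite[Theorem 3.3]{Z23}, and also \cite{MMT08}. If $i\pa_tz+(\Delta+P)z=F_1+F_2$ on $I'=[s,s']\subset I$, then
\[
\|z\|_{L^m(I';L^{p+1})}\le C\big(\|z(s)\|_{L^2}+\|F_1\|_{L^1(I';L^2)}+\|F_2\|_{L^{m'}(I';L^{(p+1)/p})}\big).
\]
The constant for $I$ works for every $I'$: extend $F_1,F_2$ by zero and use that the homogeneous flow preserves the $L^2$ norm.

Suppose that $z\in L^\infty(I;H^1)$ and $\|F_2(t)\|_{L^{(p+1)/p}}\le C\|z(t)\|_{L^{p+1}}$. Then the last term is at most $C|I'|^{1-2/m}\|z\|_{L^m(I';L^{p+1})}$, and it can be absorbed when $I'$ is short. Taking for $z$ the difference of two solutions, with $F_1=0$, proves uniqueness.

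Next take $z=u(\cdot,\cdot+y)-u$ with $y\in\R^d$. Here $F_2=f(u)-f(u(\cdot,\cdot+y))$, and $F_1$ comes from translating the coefficients of $P$. Both $z$ and $F_1$ are $O(|y|)$ in $L^\infty(I;L^2)$. Hence $\|z\|_{L^m(I;L^{p+1})}\le C|y|$. Since $\Delta+P$ is symmetric,
\[
\Big|\frac d{dt}\|z\|_{L^2}^2\Big|=2\,|\im\la F_1+F_2,z\ra|\le C\big(|y|^2+\|z\|_{L^{p+1}}^2\big),
\]
and so $\big|\|z(t)\|_{L^2}^2-\|z(s)\|_{L^2}^2\big|\le C|y|^2|t-s|^{1-2/m}$. Divide by $|y|^2$ and let $y\to0$ along the $j$-th axis. This shows that $\|\pa_ju(t)\|_{L^2}$ is continuous in $t$. The mass is constant, so weak continuity in $H^1$ implies strong continuity.
\end{proof}

\end{document}
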